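\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bd}{\mathbf d}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
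\DeclareMathOperator{\Alt}{Alt}

\title[The exact multiplicity of the resultant]{Normal Cones, Koszul Complexes and\\ the Exact Multiplicity of the Resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resultant of $r+1$ multihomogeneous polynomials on an $r$-dimensional scheme is known to vanish with order at least the number of their common zeros, provided that these are finitely many Cohen--Macaulay points.
We remove both hypotheses and compute the multiplicity exactly, together with the tangent cone, for arbitrary multidegrees and over any Noetherian factorial ring.
Then we prove that in a smooth family the order along a prime ideal is determined by the special fibre, also in mixed characteristic. This gives the optimal form of Chardin's theorem on the $p$-adic valuation of the resultant.
We also bound the order from below by the components and by the Hilbert function of a zero scheme of any dimension.
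Finally, we obtain the optimal multiplicity estimate for interpolation on commutative algebraic groups.
\end{abstract}

\maketitle

\section*{Introduction}

Resultants reduce the solvability of an overdetermined polynomial system to the vanishing of a single quantity.
For forms $f=(f_0,\dots,f_r)$ in $r+1$ variables this quantity is the Macaulay resultant $\Res$, a polynomial with integer coefficients in the coefficients of $f$.
The more zeros the system has, the higher should be the order to which $\Res$ vanishes.
In this paper we determine this order. The following statement is the model for our results. In it $s(Z,\PP^r_k)$ is the Segre class \cite{Ful}, $h$ is the hyperplane class, and $\sigma_j$ is the $j$-th elementary symmetric polynomial.

\begin{theorem}\label{thm:intro}
Let $A$ be a commutative ring and $\p$ a prime ideal with residue field $k$. Let $f_0,\dots,f_r\in A[x_0,\dots,x_r]$ be forms of degrees $1\le d_0\le\dots\le d_r$, with $r\ge1$. Let $Z\subseteq\PP^r_k$ be the scheme of their common zeros modulo $\p$, of any dimension, and put
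\[
\mu=\int\prod_{i=0}^r(1+d_ih)\cap s(Z,\PP^r_k).
\]
\begin{enumerate}
\item[(i)] We have $\Res(f)\in\p^\mu A_\p$. If $A$ is a field, the multiplicity of $\Res$ at $f$ is exactly $\mu$. If $f$ is the generic system over $A=\Z[u]$, the order of $\Res$ along every prime $\p$ is exactly $\mu$.
\item[(ii)] Let $Y$ range over the irreducible components of $Z$, and let $e_Y$ be the Samuel multiplicity of the ideal of $Z$ in $\OO_{\PP^r_k,Y}$. Then
\[
\mu\ge\sum_Y e_Y\,\deg(Y)\,\sigma_{\dim Y}(d_0,\dots,d_{\dim Y}),
\]
with equality if $Z$ is finite.
\item[(iii)] The Hilbert function of $Z$ satisfies $H_Z(d_0+d_1-1)\le\mu$.
\end{enumerate}
\end{theorem}

For finite $Z$, the weaker statement with $\deg Z$ in place of $\mu$ has a long history.
Chardin \cite{Cha} proved it for the $p$-adic valuation of the resultant of integer forms, and Scheja and Storch \cite{SS} worked over integrally closed Noetherian domains.
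Roy \cite[Theorem 5.2]{Roy} proved it for the multiplicity at complex forms of equal degree.
Ghidelli \cite[Theorems 3.3 and 3.8]{Ghi} extended it to the resultants of multigraded modules over a Noetherian UFD, which include those of R\'emond \cite{Rem}. He assumes that the zeros are finitely many points at which the module is Cohen--Macaulay of maximal dimension.

Recently Do\u gan, Tsigaridas and Zafeirakopoulos \cite[Theorem 1.4 and Corollary 1.5]{DTZ} treated zero schemes of any dimension, for the Macaulay resultant of complex forms of equal degree. They express the multiplicity through the projective degrees of the rational map defined by $f$, and they deduce the bound (ii) with the length of $\OO_{Z,Y}$ in place of $e_Y$. Thus the case $A=\C$, $d_0=\dots=d_r$ of (i) is theirs; see Remark \ref{rmk:dtz}.
The idea of computing such multiplicities by Segre classes on an incidence variety goes back to Aluffi and Cukierman \cite{AC}, for discriminants. Mumford's formula for the weights of a Chow form \cite[Theorem 2.9]{Mum} is closely related.

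Our goal is to settle the question in the full setting of \cite{Ghi}, with arbitrary schemes, multidegrees and factorial coefficient rings. There are three main results.
Theorem \ref{thm:exact} gives the multiplicity and the tangent cone of the resultant, with no hypothesis on the zeros or on the singularities.
Theorem \ref{thm:smooth} shows that, if the scheme is smooth along the zeros, the order along a prime ideal equals the multiplicity in the special fibre. For integer forms it says that $p^\mu$ divides $\Res(f)$, and Corollary \ref{cor:padic} tells exactly when $p^{\mu+1}$ does.
Theorem \ref{thm:hilbert} bounds the multiplicity from below by the number of linear conditions that the zeros impose, on any projective variety and in any characteristic.

Multiplicity estimates of this kind are used in Transcendental Number Theory, for polynomials that vanish with order $T$, along $m$ directions, on a finite subset $\Sigma$ of an algebraic group.
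The bound of \cite[Theorem 4.8]{Ghi} is $|\Sigma|\binom{T-1+m}{m}$. We raise it to $|\Sigma|T^m$, which is optimal and asymptotically $m!$ times larger. The gain comes from replacing lengths with Samuel multiplicities, as in Philippon's zero estimates \cite{Phi}.

\section*{Plan of the paper and methodology}

In Section \ref{sec:prelim} we fix the setting and collect what we need on resultants and cones. In Section \ref{sec:exact} we compute the multiplicity. In Section \ref{sec:lower} we prove the lower bounds and Theorem \ref{thm:intro}, and Section \ref{sec:groups} contains the application to algebraic groups.

The exact formula comes from filtering the cokernel of the Sylvester map in such a way that the associated graded module lives on the normal cone of the zero scheme.
Over a ring of positive dimension this cone depends on the whole family. To compare it with the cone of the special fibre, we transfer approximate solutions from a valuation ring to a power series ring that has the same truncation. This device comes from the theory of close local fields \cite{Del}.

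For the bound by the Hilbert function we extend the corank argument of \cite{Cha,Ghi} to Koszul complexes of low degree, which have higher cohomology. The vanishing that we need is supplied by the Kawamata--Viehweg theorem or, as in tight closure theory \cite{HH}, by the Frobenius morphism.

\tableofcontents

\section{Preliminaries on resultants and cones}\label{sec:prelim}

\subsection{Systems of sections}

For a prime ideal $\q$ of a ring $B$ and $b\in B$ we put $\ord_\q b=\sup\{j: b\in\q^jB_\q\}$. Since this is a local notion, from now on $A$ is a Noetherian \emph{local} UFD, possibly a field, with maximal ideal $\p$, residue field $k$ and dimension $a$. A bar denotes reduction modulo $\p$. We fix the following data.
\begin{itemize}
\item A projective $A$-scheme $X$ and a coherent sheaf $\M$ with support $X$ that is flat over $A$. All the fibres of $X$ then have the same dimension $r$.
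\item Line bundles $L_0,\dots,L_r$ on $X$, and free $A$-modules $V_i$ of finite rank with surjections $V_i\otimes\OO_X\to L_i$.
\end{itemize}
We put $E=\bigoplus L_i$, $V=\bigoplus V_i$ and $n=\rank V$. For $S\subseteq\{0,\dots,r\}$ we put $E_S=\bigoplus_{i\in S}L_i$. A \emph{system} is an element $g\in V$. Its Koszul complex $\bK(g)$ has $\bigwedge^jE^\vee$ in cohomological degree $-j$.

Let $B=A[u]$ be the coordinate ring of $V$, let $U\in V\otimes B$ be the generic system, and let $W\subseteq X_B$ be its zero scheme. Then $W$ is a vector bundle of rank $n-r-1$ over $X$. We denote by $\M_W$ the pullback of $\M$ to $W$. Locally on $X$ the components of $U$ are part of a system of coordinates on $V$, so $\bK(U)\otimes\M$ is a resolution of $\M_W$.

\subsection{Contents and resultants}

The \emph{content} of a finite torsion $B$-module $G$ is $\chi(G)=\prod_\varpi\varpi^{\ell(G_{(\varpi)})}$, where $\varpi$ ranges over the prime elements up to units.

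Over the residue field of any prime of $A$, the scheme $W$ has dimension $n-1$ and maps to an affine $n$-space. Hence $W\to\Spec B$ has empty generic fibre, and finite fibres over the primes of height one. It follows that for a line bundle $N$ on $X$ the module $H^0(\M_W\otimes N)$ is torsion, and that its content does not depend on $N$.

\begin{definition}
The \emph{resultant} is $R=\chi(H^0(\M_W\otimes N))\in B$. It is defined up to a unit of $A$.
\end{definition}

If $N$ is sufficiently ample, then $\bK_N=H^0(X_B,\bK(U)\otimes\M\otimes N)$ is a complex of free $B$-modules of finite rank, and it computes the hypercohomology of $\bK(U)\otimes\M\otimes N$ after any base change.

\begin{proposition}\label{prop:det}
Let $B\to B'$ be a homomorphism to a Noetherian UFD such that $\bK_N\otimes B'$ is generically exact. Then the image of $R$ is, up to a unit, the Cayley determinant of $\bK_N\otimes B'$, that is, the alternating product of the contents of its homology modules. In particular $R$ commutes with base change in $A$, and $\bar R\ne0$ is the resultant of $\bar\M$.
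\end{proposition}

\begin{proof}
The equality between the determinant and the alternating product is \cite[Appendix A, Theorem 30]{GKZ}. It gives $R=\det\bK_N$. The determinant of $\bK_N\otimes B'$ is an alternating product of nonzero minors, and the same minors compute $\det\bK_N$.
\end{proof}

\begin{remark}\label{rmk:dictionary}
Let $M$ be a finitely generated multigraded $A[\mathbf x]$-module with free components. Let $\M$ be its sheaf on a product of projective spaces, and take $L_i=\OO(\bd^{(i)})$ and $V_i=A[\mathbf x]_{\bd^{(i)}}$. For $N=\OO(\nu)$ with $\nu$ large, $\bK_N$ is the slice of multidegree $\nu$ of the Koszul complex of $M[u]$.
So the $M$-resultant of a filter-regular sequence $f$ \cite[Definition 2.9]{Ghi} is $R(f)$. For $A=k$ and $M$ a quotient of $k[\mathbf x]$, the polynomial $R$ is the resultant of R\'emond \cite[Theorem 2.14]{Ghi}. For $\M=\OO_{\PP^r}$ it is the resultant of Macaulay.
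\end{remark}

We now fix a system $f\in V$ and put
\[
v=u-f,\qquad \q=(\p,v)\subset B,\qquad I=\p\OO_X+(f_0,\dots,f_r)\subseteq\OO_X .
\]
The ideal $I$ defines the zero scheme $Z\subseteq\bar X$ of $\bar f$. Evaluation at $f$ maps $\q$ to $\p$, so
\begin{equation}\label{eq:eval}
\ord_\p R(f)\ge\ord_\q R .
\end{equation}
When $A=k$, the number $\ord_\q R$ is the multiplicity $\mult_fR$ of the polynomial $R$ at $f$.

\subsection{Tangent cycles}

The ring $B_\q$ has dimension $a+n$, and $\gr_\q B=(\gr_\p A)[v]$. For a finite torsion $B$-module $G$ with a $\q$-stable filtration, we write $[\gr G]$ for the cycle of dimension $a+n-1$ of the graded module.

\begin{lemma}\label{lem:tangent}
We have $[\gr G]=[\gr_\q(B/\chi(G))]$.
\end{lemma}

\begin{proof}
Two stable filtrations $(G_i)$ and $(G'_i)$ are joined, up to a shift, by finitely many of the filtrations $(G_i+G'_{i+j})_i$ with $j\in\Z$. Two consecutive ones satisfy $F_{i+1}\subseteq F'_i\subseteq F_i$. Their graded modules are therefore extensions of the same two modules $\bigoplus F_i/F'_i$ and $\bigoplus F'_i/F_{i+1}$. So $[\gr G]$ does not depend on the filtration.
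By the Artin--Rees lemma it is then additive in exact sequences. It vanishes if $\dim G_\q<a+n-1$, so it depends only on the lengths of $G$ at the primes of height one.
\end{proof}

\subsection{Segre classes}

The Segre class of a cone $C$ over a projective $k$-scheme is $s(C)=\sum_iq_*(\zeta^i\cap[P(C\oplus1)])$, where $q$ is the projection and $\zeta=c_1(\OO(1))$. It depends linearly on the cycle of $C$ \cite[Section 4.1]{Ful}. If $\epsilon$ is a surjection of vector bundles with kernel $\mathcal K$ and $C$ is a cone in its target, then \cite[Example 4.1.6]{Ful}
\begin{equation}\label{eq:segre}
s(\epsilon^{-1}C)=c(\mathcal K)^{-1}\cap s(C).
\end{equation}

Choose generators $\tau=(\tau_1,\dots,\tau_b)$ of $\p$, as few as possible. The elements $(\tau,-f)$ generate $I$, so they make $\gr_I\M$ a sheaf on the total space of the vector bundle $\OO^b\oplus E$ over $Z$. Its dimension is at most $a+r$. We write its cycle of dimension $a+r$ as $\sum m_j[C_j]$, where the $C_j$ are irreducible cones, and we put
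\[
s(Z,\M)=\sum m_j\,s(C_j)\in A_*(Z).
\]
For an irreducible component $Y$ of $Z$, the coefficient $e_Y$ of $[Y]$ in $s(Z,\M)$ is the Samuel multiplicity of $I$ on the stalk of $\M$ at the generic point of $Y$, computed in dimension $a+r-\dim Y$ \cite[Section 4.3]{Ful}.

\section{Normal cones and the multiplicity of the resultant}\label{sec:exact}

\subsection{The exact formula}

Let $\mathbb V=k^b\oplus\bar V$ be the affine space with coordinates $(\tau,v)$. It contains $\Spec\gr_\q B$. Let $\epsilon:\bar X\times\mathbb V\to\OO^b\oplus\bar E$ be the evaluation map and $\pi:\bar X\times\mathbb V\to\mathbb V$ the projection. We put $\Gamma_j=\epsilon^{-1}(C_j)$ and
\[
\mu(f,\M)=\int c(E)\cap s(Z,\M).
\]

\begin{theorem}\label{thm:exact}
The tangent cone at $\q$ of the hypersurface $R=0$ has cycle $\sum m_j\pi_*[\Gamma_j]$, and $\deg\pi_*[\Gamma_j]=\int c(E)\cap s(C_j)$. Hence the multiplicity of this hypersurface is
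\[
e(B_\q/R)=\mu(f,\M).
\]
If $\gr_\p A$ is a domain, then $\ord_\q R=\mu(f,\M)/e(A)$. If $A$ is regular, then $\ord_\q R=\mu(f,\M)$, and the initial form $\ini_\q R\in k[\tau,v]$ has divisor $\sum m_j\pi_*[\Gamma_j]$.
\end{theorem}

\begin{proof}
Locally on $X$ we split the surjection $V\otimes\OO_X\to E$ and write $v=(v',v'')$, where $v''$ is the component in $E$. Then $W$ is defined by $v''=-f$. Thus $\M_W=\M[v']$ and $\q\OO_W=(I,v')$. It follows that
\[
\gr_\q\M_W=(\gr_I\M)[v'],
\]
where $(\tau,v'')$ acts as $(\tau,-f)$. In other words, $\gr_\q\M_W$ is locally isomorphic to $\epsilon^*\gr_I\M$. So it has dimension at most $a+n-1$, and its cycle of this dimension is $\sum m_j[\Gamma_j]$.

The sheaf $\bigoplus_i\q^i\M_W$ is coherent on the base change of $X$ to the Rees algebra of $\q$. By Serre's theorems there is a line bundle $N$ such that $H^1(\q^i\M_W\otimes N)=0$ for all $i\ge0$, and the modules $H^0(\q^i\M_W\otimes N)$ form a stable filtration of $G=H^0(\M_W\otimes N)$. For this filtration
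\[
\gr G=H^0(\gr_\q\M_W\otimes N).
\]
Since $\pi$ is proper, we get $[\gr G]=\sum m_j\pi_*[\Gamma_j]$. As $\chi(G)=R$, Lemma \ref{lem:tangent} gives the first assertion.

The degree of $\pi_*[\Gamma_j]$ is that of its projective closure, namely
\[
\int\zeta^{a+n-1}\cap[P(\Gamma_j\oplus1)]=\int s(\Gamma_j).
\]
The kernel of $\epsilon$ has total Chern class $c(E)^{-1}$, so this equals $\int c(E)\cap s(C_j)$ by \eqref{eq:segre}.
Finally, if $\gr_\p A$ is a domain, then $\gr_\q(B/R)=(\gr_\q B)/(\ini_\q R)$, which has degree $e(A)\ord_\q R$.
\end{proof}

\begin{corollary}\label{cor:regular}
If $A$ is regular, then $\ord_\p R(f)\ge\mu(f,\M)$. If moreover $a\ge1$ and $k$ is infinite, then $\mu(f,\M)$ is the minimum of $\ord_\p R(f')$ over all systems $f'\equiv f\pmod\p$.
\end{corollary}

\begin{proof}
The ideals $\q$ and $I$ depend only on $\bar f$, so \eqref{eq:eval} gives the lower bound for all $f'$. Put $\mu=\mu(f,\M)$. The class of $R(f+\tau_1g)$ in $\p^\mu/\p^{\mu+1}$ is $(\ini_\q R)(\tau,\tau_1\bar g)$, which is nonzero for general $\bar g$.
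\end{proof}

\begin{remark}\label{rmk:dtz}
Let $X=\PP^r_k$, let $d_0=\dots=d_r=d$ and $f\neq0$, and let $D$ be the exceptional divisor of the blow-up of $Z$. Then $\mu=\int(1+dh)^{r+1}\bigl(1-(1+D)^{-1}\bigr)$. Writing $1+D=(1+dh)-(dh-D)$ and expanding, we get $\mu=\sum_{j=0}^rd^{r-j}(d^j-y_j)$, where $y_j=\int h^{r-j}(dh-D)^j$ are the projective degrees. For $k=\C$ this is the formula of \cite{DTZ}.
\end{remark}

\subsection{The order along a prime ideal in a smooth family}

Reduction modulo $\p$ gives $\ord_\q R\le\mult_{\bar f}\bar R$. For smooth families this is an equality, even when $A$ is singular or of mixed characteristic.

\begin{theorem}\label{thm:smooth}
Let $\M=\OO_X$, and suppose that $X$ is smooth over $A$, of relative dimension $r$, at the points of $Z$. Then
\[
\ord_\p R(f)\ \ge\ \ord_\q R\ =\ \int c(E)\cap s(Z,\bar X).
\]
\end{theorem}

\begin{remark}
Smoothness cannot be omitted. Let $A=\Z_{(p)}$, $X=\{x^2=py^2\}\subset\PP^1_A$, $r=0$ and $f=x$. The resultant of $u_0x+u_1y$ is $u_1^2-pu_0^2$. It has order $1$ at $\q$, while its reduction has multiplicity $2$ at $\bar f$.
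\end{remark}

Let $C\subseteq E|_Z$ be the normal cone of $Z$ in $\bar X$. The proof rests on the following lemma, in which $X$ need not be projective and $f$ may be any section of $E$.

\begin{lemma}\label{lem:transfer}
Suppose that $X$ is smooth over $A$ along $Z$. Let $A\to O$ be a local homomorphism to a discrete valuation ring with valuation $\mathrm v$. Let $x\in X(O)$, and let $\theta\in O$ satisfy $0<\mathrm v(\theta)<\mathrm v(\p O)$. If $f(x)=\theta w$ with $w\in x^*E$, then the reduction $\bar w$ of $w$ to the residue field $\kappa$ of $O$ is a point of $C$.
\end{lemma}

\begin{proof}
The reduction $\bar x$ lies in $Z$. Normalize $\mathrm v$ and put $e=\mathrm v(\theta)+1$. The ring $O/\mathfrak m_O^e$ is killed by $\p$, so it contains a field. By Cohen's theorem it is isomorphic to $\kappa[[z]]/(z^e)$. Thus $x$ induces a homomorphism $\OO_{\bar X,\bar x}\to\kappa[[z]]/(z^e)$.
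The ring $\OO_{\bar X,\bar x}$ is formally smooth over $k$, and $k$ is formally smooth over its prime field. So this homomorphism lifts to $y:\OO_{\bar X,\bar x}\to\kappa[[z]]$.

Let $\theta'\in\kappa[[z]]$ lift the class of $\theta$. It has order $e-1$, and therefore $y(\bar f)=\theta'w'$ with $w'(0)=\bar w$. The cone $C$ is defined by the homogeneous polynomials $\Phi$, with coefficients in $\OO_{\bar X,\bar x}$, such that $\Phi(\bar f)\in(\bar f)^{\deg\Phi+1}$. Applying $y$ to this relation shows that $\theta'$ divides $\Phi(w')$. Hence $\Phi(\bar w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $\mu=\int c(E)\cap s(Z,\bar X)$, which equals $\mult_{\bar f}\bar R$ by Theorem \ref{thm:exact}. It suffices to prove that $R(f)\in\p^\mu$. Indeed, this statement for the ring $B_\q$ and the system $U$ gives $\ord_\q R\ge\mu$. Replacing $A$ with $A[y]_{\p[y]}$, we may assume that $k$ is infinite.

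\emph{Step 1: a general line.}
The set $\Gamma=\{(x,v)\in\bar X\times\bar V: v(x)\in C\}$ has dimension at most $n-1$. So its image in $\bar V$ has codimension at least $1$, and the locus where its fibres are infinite has codimension at least $2$. We can therefore choose $g,g'\in V$ such that
\begin{enumerate}
\item[(a)] $\bar g'$ is not in the image of $\Gamma$;
\item[(b)] the set $\Theta=\{(x,t)\in\bar X\times\mathbb A^1:\bar g(x)+t\bar g'(x)\in C\}$ is finite.
\end{enumerate}
By (a) and Theorem \ref{thm:exact}, the initial form of $\bar R$ at $\bar f$ does not vanish at $\bar g'$.

Let $\tilde A=A[s,\p s^{-1}]$ be the extended Rees algebra, and let $\Lambda$ be its strict henselization at the graded maximal ideal $(s,\p s^{-1})$. The ring $\Lambda$ is Noetherian and reduced, and $s$ is not a zero divisor in it. The polynomial
\[
\phi(T)=R(f+sg+Tg')\in\Lambda[T]
\]
reduces to a polynomial of order $\mu$ at $T=0$. By Hensel's lemma $\phi=\Pi\Upsilon$, where $\Pi$ is monic and reduces to $T^\mu$, and $\Upsilon(0)$ is a unit. We regard $\Theta$ as a set of points over the residue field of $\Lambda$. For $\xi\in\Theta$ we will construct monic polynomials $\Pi_\xi\in\Lambda[t]$ such that
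\begin{equation}\label{eq:factor}
\Pi(st)=s^\mu\prod_{\xi\in\Theta}\Pi_\xi(t).
\end{equation}
This implies the theorem. Indeed it gives $R(f+sg)\in s^\mu\Lambda$. By faithful flatness, and because the associated primes of $\tilde A/s^\mu\tilde A$ are graded, we get $R(f+sg)\in s^\mu\tilde A$. The component of degree $0$ of this relation is $R(f)\in\p^\mu$.

\emph{Step 2: the local factors.}
Fix $\xi\in\Theta$. Near its image in $X$ we trivialize $E$, present $X$ by equations with an invertible Jacobian minor, and represent $f,g,g'$ by polynomials. We replace all the coefficients that occur with indeterminates over $\Z$, and we localize at the preimage of $\p$.
This gives a regular local ring $(A_0,\p_0)$, a local homomorphism $A_0\to A$, and a smooth affine $A_0$-scheme $X_0$ with tuples of functions $f,g,g'$, whose base change is a neighbourhood of that point in $X$.
Construct $\Lambda_0$ from $A_0$ as $\Lambda$ was constructed from $A$, together with a local homomorphism $\Lambda_0\to\Lambda$. The ring $\Lambda_0$ is regular, because $\tilde A_0/s\tilde A_0=\gr A_0$ is a polynomial ring.

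Let $D\subseteq(X_0\times\mathbb A^1)_{\Lambda_0}$ be the closure of the subscheme defined over $\Lambda_0[1/s]$ by $f+sg+stg'=0$. Every point of the closed fibre of $D$ is the centre of a point with values in a discrete valuation ring in which $s\neq0$. In such a ring $0<\mathrm v(s)<\mathrm v(\p_0)$.
By Lemma \ref{lem:transfer} with $\theta=s$, the closed fibre is contained in the analogue of $\Theta$ for $X_0$. Normal cones commute with field extensions, so this fibre is finite by (b).

Since $\Lambda_0$ is henselian, the spectrum of the local ring of $D$ at the image of $\xi$ is an open subscheme $D_\xi\subseteq D$ that is finite over $\Lambda_0$ \cite[Tag 04GG]{Stacks}. We take $D_\xi$ empty if this image is not on $D$.
Over $\Lambda_0[1/s]$ the finite scheme $D_\xi$ is cut out by $r+1$ equations in a smooth scheme of relative dimension $r+1$, so it is flat. The characteristic polynomial of $t$ on it has coefficients integral over $\Lambda_0$, hence in $\Lambda_0$. We let $\Pi_\xi$ be its image in $\Lambda[t]$.

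\emph{Step 3: proof of \eqref{eq:factor}.}
Since $\Lambda$ is reduced and $s$ lies in no minimal prime, it suffices to check \eqref{eq:factor} after each local homomorphism from $\Lambda$ to a complete discrete valuation ring in which $s\ne0$. Let $\Omega$ be an algebraic closure of the fraction field of that ring.

Let $(x,T_0)$ be a solution of $f+sg+Tg'=0$ over $\Omega$, with $\mathrm v(T_0)>0$. By properness, $x$ is defined over the valuation ring of a finite extension. If $\mathrm v(T_0)<\mathrm v(s)$, then Lemma \ref{lem:transfer} with $\theta=T_0$ gives $\bar g'(\bar x)\in C$, contrary to (a). So $t_0=T_0/s$ is integral, and the lemma with $\theta=s$ shows that $(x,t_0)$ reduces to some $\xi\in\Theta$.
The solutions that reduce to $\xi$ are exactly the points of $D_\xi\otimes_{\Lambda_0}\Omega$. Here we use that $\xi$ is the only point above its image, because the residue field of $\Lambda_0$ is separably closed.

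In particular the solutions with $\mathrm v(T_0)>0$ are finitely many, and they lie in the smooth locus. So, over the local ring of $\Omega[T]$ at any $T_0$ of positive valuation, $\bK(f+sg+Tg')$ resolves the structure sheaf of a finite scheme. By Proposition \ref{prop:det}, the length of this scheme is the multiplicity of $T_0$ as a root of $\phi$. By construction, it is also the multiplicity of $T_0/s$ as a root of $\prod\Pi_\xi$.
The roots of $\Pi$ are the roots of $\phi$ of positive valuation, and all the roots of the $\Pi_\xi$ are integral. Thus the two sides of \eqref{eq:factor} have the same roots, with the same multiplicities, and the same leading coefficient.
\end{proof}

\begin{corollary}\label{cor:padic}
Let $f_0,\dots,f_r\in\Z[x_0,\dots,x_r]$ be forms of positive degrees, let $p$ be a prime number, and define $\mu$ modulo $p$ as in Theorem \ref{thm:intro}. Then $v_p(\Res(f))\ge\mu$. The inequality is strict if and only if there is $x\in\overline{\mathbb Q}_p^{\,r+1}$ with $\min_jv_p(x_j)=0$ and $v_p(f_i(x))>1$ for all $i$.
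\end{corollary}

\begin{proof}
By Theorem \ref{thm:smooth}, the coefficient of $v^\alpha$ in $\Res(f+v)$ has valuation at least $\mu-|\alpha|$. This gives the inequality. If $x$ exists, it is a zero of a system $f+\eta g$ with $g$ integral and $v_p(\eta)>1$. The expansion of $\Res(f+\eta g)=0$ then gives $v_p(\Res(f))>\mu$.

Conversely, choose $g$ with coefficients in $\overline\Z_p$ such that the initial form of $\overline{\Res}$ at $\bar f$ does not vanish at $\bar g$. Then $\Res(f+Tg)$ has exactly $\mu$ roots of positive valuation, and their valuations add up to $v_p(\Res(f))$. If this sum exceeds $\mu$, some root $\eta$ has $v_p(\eta)>1$, and we take for $x$ a zero of $f+\eta g$.
\end{proof}

For example, three integer conics congruent to $x_0^2$, $x_0x_1$, $x_1^2$ modulo $p$ have resultant divisible by $p^4$, whereas their zero scheme modulo $p$ has length $3$.

\section{Lower bounds for the multiplicity of the resultant}\label{sec:lower}

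\subsection{The contribution of the irreducible components}

For a subvariety $Y\subseteq\bar X$ we put
\[
\delta(Y)=\min_{|S|=\dim Y+1}\int_Yc_{\dim Y}(E_S).
\]
This number is nonnegative, because the $L_i$ are globally generated.

\begin{theorem}\label{thm:components}
\begin{enumerate}
\item[(i)] We have $\mu(f,\M)\ge\sum_x[k(x):k]\,e_x$, where $x$ ranges over the isolated points of $Z$. Equality holds if $Z$ is finite.
\item[(ii)] If $A=k$, then $\mult_fR\ge\sum_Ye_Y\,\delta(Y)$, where $Y$ ranges over the irreducible components of $Z$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:CM}
If $\bar\M_x$ is Cohen--Macaulay of dimension $r$ and $A$ is regular, then $\M_x$ is Cohen--Macaulay and $e_x\ge\ell(\M_x/I\M_x)$. So (i) improves the bounds by the length.
Without the Cohen--Macaulay hypothesis those bounds are false. Let $X\subset\PP^4_k$ be the union of the planes $x_1=x_2=0$ and $x_3=x_4=0$, and let $f=(x_1-x_3,\,x_2-x_4,\,0)$, a system of linear forms. Then $Z$ has length $3$. But $R$ is a product of two determinants, each of corank $1$ at $f$, so $\mult_fR=2$.
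\end{remark}

For (ii) we cut the normal cone by coordinate hyperplanes, in the manner of the St\"uckrad--Vogel algorithm \cite{Vog}.

\begin{lemma}\label{lem:cut}
Let $C\subseteq E_S|_Z$ be an irreducible cone. Then $c(E_S)\cap s(C)$ is a sum of classes $c(E_{S'})\cap[Y']$, where $Y'\subseteq Z$ is a subvariety, $S'\subseteq S$, and $|S'|-\dim Y'=|S|-\dim C$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being clear. Pick $i\in S$. If $C\subseteq E_{S\setminus i}$, we apply the inductive hypothesis and multiply by $c(L_i)$.

Otherwise $C'=C\cap E_{S\setminus i}$ is a Cartier divisor on $C$, and $P(C'\oplus1)$ is the zero scheme of a section of $\OO(1)\otimes L_i$ on $P(C\oplus1)$. Moreover $q_*[P(C\oplus1)]=0$, because $C$ is not contained in the zero section. Hence
\[
s(C')=\sum_{j\ge0}q_*\bigl(\zeta^j(\zeta+c_1(L_i))\cap[P(C\oplus1)]\bigr)=c(L_i)\cap s(C).
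\]
Thus $c(E_S)\cap s(C)=c(E_{S\setminus i})\cap s(C')$, and we apply the inductive hypothesis to the components of $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
By Theorem \ref{thm:exact}, each cone $C_j$ contributes a nonnegative amount to $\mu(f,\M)$. The cones over an isolated point $x$ together contribute $[k(x):k]e_x$. This proves (i).

If $A=k$, the $C_j$ are cones of dimension $r$ in $E$. By Lemma \ref{lem:cut},
\[
c(E)\cap s(Z,\M)=\sum_\alpha c(E_{S_\alpha})\cap[Y_\alpha],\qquad |S_\alpha|=\dim Y_\alpha+1,
\]
in $A_*(Z)$. Comparing the coefficients of a component $Y$ of $Z$, we see that $Y$ occurs exactly $e_Y$ times among the $Y_\alpha$. Each term has degree at least $\delta(Y_\alpha)\ge0$, and (ii) follows.
\end{proof}

The next statement strengthens \cite[Theorem 3.8]{Ghi} and has no Cohen--Macaulay hypothesis.

\begin{corollary}\label{cor:ideal}
Let $A=k$. Let $Y\subseteq X$ be a finite subscheme with ideal $J$, and let $\mathcal V\subseteq V$ be a linear space of systems that vanish on $Y$. Suppose that the points of $Y$ are isolated zeros of at least one system of $\mathcal V$. Then for every $f\in\mathcal V$
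\[
\mult_fR\ge\sum_{x\in Y}[k(x):k]\,e(J_x;\M_x),
\]
where the Samuel multiplicities are computed in dimension $r$.
\end{corollary}

\begin{proof}
We may assume that $k$ is algebraically closed. By semicontinuity of the fibre dimension, the points of $Y$ are isolated zeros of every $f$ in a dense open subset of $\mathcal V$. For these systems the bound follows from Theorem \ref{thm:components}(i), since $I\subseteq J$. It extends to all of $\mathcal V$ because $\mult_fR$ is upper semicontinuous.
\end{proof}

\subsection{A criterion in terms of Koszul cohomology}

Let $N$ be a line bundle on $X$. Let $\F$ be a bounded complex of $A$-flat coherent sheaves, with a morphism $\M\to\F$ in the derived category. We put
\[
\HH^j=\HH^j\bigl(\bar X,\bK(\bar f)\otimes\bar\F\otimes N\bigr).
\]

\begin{proposition}\label{prop:koszul}
Suppose that $\HH^j=0$ for $j\le-2$. Then $\ord_\q R$ is at least the dimension over $k$ of the image of $H^0(X,\M\otimes N)\to\HH^0$.
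\end{proposition}

\begin{remark}
In the setting of Remark \ref{rmk:dictionary}, take $\F=\M$ and $N=\OO(\nu)$ with $\nu$ large. The depth hypothesis of \cite[Theorem 3.3]{Ghi} implies the required vanishing, by \cite[Proposition 2.2]{Ghi}, and $M_\nu$ surjects onto $\HH^0=(\bar M/(\bar f)\bar M)_\nu$. So the proposition contains that theorem, for every $A$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:koszul}]
We replace $B$ with $B_\q$. The complexes $R\Gamma(\bK(U)\otimes\M\otimes N)$ and $R\Gamma(\bK(U)\otimes\F\otimes N)$ are perfect and commute with base change. We represent them by minimal free complexes $P$ and $P'$, with a chain map $\beta:P\to P'$. By minimality $P'^j\otimes k=\HH^j$, so $P'^{-2}=0$.

Let $K=\ker(P^0\to P^1)$ and $Q=\operatorname{coker}(P^{-2}\to P^{-1})$. Since $P$ computes the cohomology of the sheaf $\M_W\otimes N$, there is an exact sequence
\[
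0\to Q\to K\to G\to0,\qquad \chi(G)=R .
\]
Let $h$ be the dimension in the statement. There are $z_1,\dots,z_h\in K$ whose images in $P'^0\otimes k$ are linearly independent. So there are linear forms $\lambda_i$ on $P'^0$ with $\lambda_i(\beta z_j)=\delta_{ij}$. The forms $\ell_i=\lambda_i\beta|_K$ give a decomposition $K=B^h\oplus K'$.

For a finite $B$-module $H$, let $\Alt(H)$ be the module of alternating forms on $H$ of degree $\rank H$. It is reflexive of rank one, hence free because $B$ is a UFD. If $\omega'$ generates $\Alt(K')$, then $\omega=\ell_1\wedge\dots\wedge\ell_h\wedge\omega'$ generates $\Alt(K)$, and $\omega|_Q$ is $R$ times a generator of $\Alt(Q)$. Both facts can be checked at the primes of height one, where $K$, $K'$ and $Q$ are free.

Since $P'^{-2}=0$, the map $\beta:P^{-1}\to P'^{-1}$ factors through $Q$. We have $\ell_i|_Q=\lambda_i\circ d'\circ\beta$, where the differential $d':P'^{-1}\to P'^0$ has entries in $\q$. Therefore $\ell_i|_Q\in\q\operatorname{Hom}(Q,B)$. It follows that $\omega|_Q\in\q^h\Alt(Q)$, that is, $R\in\q^h$.
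\end{proof}

\subsection{The bound by the Hilbert function}

\begin{theorem}\label{thm:hilbert}
Let $A=k$ be an algebraically closed field, let $X$ be reduced of pure dimension $r$, and let $\M=\OO_X$. Let $Y$ be a closed subscheme of $Z$ contained in the smooth locus of $X$. If $L_i\otimes L_j\otimes N^{-1}$ is ample for all $i\ne j$, then
\[
\mult_fR\ge\rank\bigl(H^0(X,N)\to H^0(Y,N|_Y)\bigr).
\]
\end{theorem}

\begin{remark}
Nothing is assumed on the dimension of $Z$ or on the singularities of $X$ away from $Y$. Ampleness cannot be weakened to nefness. Indeed, for $X=Y=\PP^1$ and $f=0$ the multiplicity is $d_0+d_1$, which equals $h^0(\OO(d_0+d_1-1))$ and is less than $h^0(\OO(d_0+d_1))$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Put $H_S=\det E_S\otimes N^{-1}$, which is ample for $|S|\ge2$. We construct a morphism $\OO_X\to\F$ with the following properties.
\begin{enumerate}
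\item[(a)] $\HH^j(X,\F\otimes H_S^{-1})=0$ for $j<0$ and all $S$, and for $j<r$ if $|S|\ge2$.
\item[(b)] On the smooth locus, $\F$ is a vector bundle and $\OO_X\to\F$ is locally split injective.
\end{enumerate}

In characteristic zero, let $\rho:X'\to X$ be a projective resolution that is an isomorphism over the smooth locus, and let $\F=R\rho_*\OO_{X'}$. For $|S|\ge2$ the bundle $\rho^*H_S$ is nef and big on each component. So $H^j(X',\rho^*H_S^{-1})=0$ for $j<r$, by the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz}.

In characteristic $p$, let $\omega^\bullet$ be the normalized dualizing complex of $X$, let $\omega_X=\mathcal H^{-r}(\omega^\bullet)$, and put $\mathcal D=R\mathcal Hom(\omega_X[r],\omega^\bullet)$. The natural map $\omega_X[r]\to\omega^\bullet$ gives a map $\OO_X\to\mathcal D$, which is an isomorphism on the smooth locus. Let $\mathrm{Fr}$ be the $e$-th power of the Frobenius morphism, and let $\F=\mathrm{Fr}_*\mathcal D$, with the map $\OO_X\to\mathrm{Fr}_*\OO_X\to\F$.
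Property (b) holds because $\mathrm{Fr}$ is finite and faithfully flat on the smooth locus. The group $\HH^j(X,\F\otimes H_S^{-1})=\HH^j(X,\mathcal D\otimes H_S^{-p^e})$ is dual to $H^{r-j}(X,\omega_X\otimes H_S^{p^e})$. So (a) holds for large $e$, by Serre vanishing.

The group $\HH^j(X,\F\otimes H_S^{-1})$ contributes to the hypercohomology of $\bK(f)\otimes\F\otimes N$ in degree $j-|S|$. Since $|S|\le r+1$, property (a) shows that nothing contributes in degree less than $-1$. Thus Proposition \ref{prop:koszul} applies.
If a section of $N$ maps to zero in $\HH^0$, then at each smooth point it lies in $(f)\F\otimes N$. By (b) it lies in $(f)N$ there, so it vanishes on $Y$. This gives the inequality.
\end{proof}

\subsection{The Macaulay resultant}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Over a field, $\mu=\mult_f\Res$ by Theorem \ref{thm:exact}. In particular $\mu$ is invariant under field extensions.

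Let $\mathfrak P$ be a prime of $\Z[u]$. We apply Theorem \ref{thm:smooth} to $\PP^r$ over $\Z[u]_{\mathfrak P}$ and to the generic system. Writing $u'$ for a second set of coefficients and $\q=(\mathfrak P,u'-u)$, we get $\ord_{\mathfrak P}\Res\ge\ord_\q\Res(u')=\mu$. The reverse inequality holds because $\q$ contracts to the copy of $\mathfrak P$ in $\Z[u']$.
For an arbitrary ring $A$, we take for $\mathfrak P$ the preimage of $\p$ under the specialization $\Z[u]\to A$. This proves (i).

Part (ii) is Theorem \ref{thm:components} over $k$, because $\delta(Y)=\deg(Y)\,\sigma_{\dim Y}(d_0,\dots,d_{\dim Y})$. Part (iii) is Theorem \ref{thm:hilbert} over the algebraic closure of $k$, with $Y=Z$ and $N=\OO(d_0+d_1-1)$.
\end{proof}

\section{Polynomials with prescribed vanishing on an algebraic group}\label{sec:groups}

\subsection{The interpolation scheme}

Let $G$ be a connected commutative algebraic group over $\C$ of dimension $r\ge1$. We embed it in a product of $q$ projective spaces, with coordinate ring $\C[\mathbf x]$, and we let $X$ be its closure. Let $\Sigma\subset G(\C)$ be a finite set contained in a standard affine chart. Let $\partial_1,\dots,\partial_m$ be linearly independent invariant derivations, and let $T\ge1$.
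For $\nu\in\mathbb N^q$, the map $\ev_\nu$ sends a form of multidegree $\nu$, dehomogenized in that chart, to the values on $\Sigma$ of its derivatives $\partial^\sigma$ with $|\sigma|<T$. Its target has dimension $|\Sigma|\binom{T-1+m}{m}$. We write $\mathbf 1=(1,\dots,1)$.

These conditions define a finite subscheme $Y\subset G$ with ideal $J$. At $\gamma\in\Sigma$ we choose exponential coordinates $z_1,\dots,z_r$ such that $\partial_i=\partial/\partial z_i$ for $i\le m$. Then
\[
J_\gamma=(z_1,\dots,z_m)^T+(z_{m+1},\dots,z_r).
\]
This ideal is integral over $(z_1^T,\dots,z_m^T,z_{m+1},\dots,z_r)$, so $e(J_\gamma)=T^m$.

We will use \cite[Proposition 4.5]{Ghi}: if $\bd\ge\mathbf 1$ and $\ev_{\bd-\mathbf 1}$ is surjective, then $\ker\ev_\bd$ generates $\ker\ev_\nu$ for all $\nu\ge\bd$. In that case it generates the sheaf $J\otimes\OO_X(\bd)$.

\subsection{The multiplicity at interpolation polynomials}

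\begin{theorem}\label{thm:groups}
Let $R$ be the R\'emond resultant of $X$ for the multidegrees $\bd^{(0)},\dots,\bd^{(r)}$, and let $\mathcal V=\prod_{i=0}^r\ker\ev_{\bd^{(i)}}$.
\begin{enumerate}
\item[(i)] Suppose that the points of $\Sigma$ are isolated zeros of some system of $\mathcal V$. Then $\mult_fR\ge|\Sigma|\,T^m$ for every $f\in\mathcal V$. The hypothesis holds if $\bd^{(i)}\ge\mathbf 1$ and $\ev_{\bd^{(i)}-\mathbf 1}$ is surjective for $i=0,\dots,r-1$.
\item[(ii)] If the last condition holds for $i=0,\dots,r$, then $\mult_fR=|\Sigma|\,T^m$ for general $f\in\mathcal V$.
\item[(iii)] In all cases $\mult_fR\ge\rank\ev_\nu$ for every $f\in\mathcal V$ and every $\nu\in\mathbb N^q$ such that $\nu\le\bd^{(i)}+\bd^{(j)}-\mathbf 1$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound in (i) is Corollary \ref{cor:ideal}. Under the surjectivity condition, the first $r$ linear systems have no base points outside $\Sigma$. So general $f_0,\dots,f_{r-1}$ have finitely many common zeros on $X$.

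In (ii), a general $f$ has no zero outside $\Sigma$. At $\gamma\in\Sigma$, each space $\ker\ev_{\bd^{(i)}}$ spans the degree one part of the special fibre ring of $J_\gamma$, and this ring has dimension $r$. So general $f_0,\dots,f_{r-1}$ generate a reduction of $J_\gamma$. Hence $e_\gamma=T^m$, and Theorem \ref{thm:components}(i) gives the equality.

Part (iii) is Theorem \ref{thm:hilbert} with $N=\OO_X(\nu)$, since $Y$ lies in the smooth open subset $G$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.8]{Ghi} the bound $|\Sigma|\binom{T-1+m}{m}$ is stated assuming that $\ev_{\bd^{(i)}}$ is surjective for $i<r$. Its proof applies the proposition quoted above, which requires the surjectivity of $\ev_{\bd^{(i)}-\mathbf 1}$, as in (i).
When all the multidegrees equal $\bd\ge\mathbf 1$, part (iii) gives that bound as soon as $\ev_{2\bd-\mathbf 1}$ is surjective, a weaker condition than either.

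For the larger bound in (i), the surjectivity of $\ev_\bd$ is not enough. Take linear forms on $\mathbb G_a^2\subset\PP^2$, a single point, and $m=T=2$. Then $\mathcal V=0$, and the multiplicity is $3=\rank\ev_1$, which is less than $T^m=4$.
\end{remark}

\end{document}
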